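\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\title{Monotone SPDEs with semimartingale noise:\\
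arbitrary graphs and the sharp symmetry condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove well-posedness for stochastic evolution equations driven by
  Hilbert space-valued semimartingales, whose drift is the sum of a
  nonlinear monotone operator and of a maximal monotone graph on the
  real line. The graph is subject to no growth or symmetry condition.
  If it is constant in time, it need not be everywhere defined, and
  neither compactness nor regularizing operators are required. The
  solution is characterized by a variational inequality, and it is a
  strong solution when the graph is everywhere defined. If truncations
  act boundedly on the energy space, there is no other strong
  solution. In the setting of Marinelli and Scarpa we find the exact
  condition on the graph under which strong solutions of finite energy
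  are always unique. It is weaker than their symmetry condition, but
  it is not void.
  \medskip\par\noindent
  \emph{AMS Subject Classification:} 60H15, 47H05, 47J20.
  \medskip\par\noindent
  \emph{Key words and phrases:} stochastic evolution inclusions,
  semimartingales, variational inequalities, It\^o's formula,
  non-uniqueness.
\end{abstract}

\section{Introduction}
This paper concerns the stochastic evolution inclusion
\begin{equation}
  \label{eq:0}
  dX+AX\,dt+\beta(X)\,dt\ni B(X)\,dZ,\qquad X(0)=X_0,
\end{equation}
in $H=L^2(D)$. The operator $A$ is monotone and coercive from a space
$V\subset H$ to its dual, $\beta=\partial j$ is a maximal monotone
graph in $\R\times\R$, $Z$ is a semimartingale in a Hilbert space, and
$B$ is a Lipschitz, possibly path-dependent, coefficient.

Marinelli and Scarpa \cite[Theorem~3.2]{MS}, extending their work
\cite{MS18} on Wiener noise, showed that \eqref{eq:0} has exactly one
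strong solution $(X,\xi)$, $\xi\in\beta(X)$, of finite energy (that
is, with $\xi X$ integrable), however fast $\beta$ grows. They assume
that $A$ is linear, that $V$ is a Hilbert space compactly embedded in
$H$, that there are sub-Markovian regularizing operators compatible
with $V$, that $\beta$ is everywhere defined, and that
\begin{equation}
  \label{eq:sym}
  \limsup_{\abs{r}\to\infty}\frac{j(r)}{j(-r)}<\infty.
\end{equation}
The last condition excludes such basic examples as $\beta(r)=e^r-1$
and $\beta(r)=(r^+)^2$. We prove the following.
\begin{itemize}
\item Existence and continuous dependence hold without
  \eqref{eq:sym}, linearity or compactness. If $\beta$ does not depend
  on $(\omega,t)$, the regularizing operators can be dropped too, and
  $\beta$ may have any non-degenerate domain. The solution is the only
  process satisfying a variational inequality with constant test
  elements, and it is strong if $\beta$ is everywhere defined
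  (Theorem~\ref{thm:1}).
\item If truncations act boundedly on $V$, as they do for second-order
  and fractional operators, strong solutions are unique without any
  symmetry and without the finite energy condition
  (Theorem~\ref{thm:2}).
\item One would like to simply delete \eqref{eq:sym} from the theorem
  of \cite{MS}. The resulting statement is false. For a fixed graph,
  that theorem holds for all operators admitted in \cite{MS} if and
  only if $j(-\eps r)\lesssim 1+r^2+j(r)$ for some $\eps>0$
  (Theorems~\ref{thm:2} and~\ref{thm:3}).
\end{itemize}

As far as we know, \cite{MS} is the most general result available for
such drifts with semimartingale noise. Recent work on multivalued or
rapidly growing drifts \cite{FHL,GWWZ} deals with operators from $V$
to $V'$, or with even potentials and Wiener noise. For graphs with a
proper domain, the closest work is that of R\u{a}\c{s}canu \cite{Ras},
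where the noise is a Wiener process and generalized solutions are
defined as limits of approximations. Stochastic variational
inequalities with random test processes are used, again for Wiener
noise, in \cite{BR,GT}. In finite dimensions, semimartingale noise is
treated in \cite{MRS} when the domain has interior points, and
Brownian noise in \cite{GPS} when it does not. Deterministic equations
with a sign condition in place of a growth condition go back to
\cite{BB2,LM}.

The main step is a comparison principle. The defect in It\^o's formula
for the square of the norm is a quadratic form, so the parallelogram
law expresses its value on the difference of two solutions through its
value on their \emph{midpoint}. The midpoint is controlled by
convexity alone, whereas a direct estimate of the difference needs
symmetry. Solutions are then built from the noiseless flow, first for
piecewise constant noise, then for finite-dimensional noise, and
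finally in general.

Several ideas are borrowed. Inequalities with constant test elements
are due to B\'enilan \cite{Ben}. The projection rule at jumps is that
of \cite{MRS,MRST}, and the bound on the variation in Step~2 of
Theorem~\ref{thm:add} follows \cite{Ras}. The use of control processes
and of Jensen's inequality for sub-Markovian operators comes from
\cite{MS18,MS}. Proposition~\ref{prop:Ito}(i) is a stochastic
parabolic version of a theorem of Brezis and Browder \cite{BB1}, and
its proof uses Doob's shifted partitions as in \cite{KR}.

Two questions remain open. We do not treat time-dependent graphs with
a proper domain. Moreover, the space in our counterexample is built
for the purpose, and we do not know whether non-variational strong
solutions exist for $V=H^m_0(D)$, $m\geq2$.

Sections~\ref{sec:ass} and~\ref{sec:res} contain the assumptions and
the results, and \S\ref{sec:prel} some tools. It\^o-type formulas are
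proved in \S\ref{sec:Ito}. Additive and multiplicative noise are
treated in \S\ref{sec:add} and \S\ref{sec:mult}, and the
counterexample is given in \S\ref{sec:ex}.

\section{Assumptions and first consequences}
\label{sec:ass}
\subsection{Notation}
Let $(D,dx)$ be a finite measure space such that $H=L^2(D)$, with norm
$\norm{\cdot}$, is separable. Let $V$ be a separable reflexive Banach
space, densely and continuously embedded in $H$. We fix $T>0$ and
$1<p<\infty$, and put
\[
  W:=V\cap L^\infty(D),\qquad \cV:=L^p(0,T;V),\qquad D_t:=(0,t)\times D.
\]
All pairings are written $\ip{\cdot}{\cdot}$, and the differentials
$dt$, $dx$ are usually omitted. We set $\theta_k(r):=(-k)\vee r\wedge k$
and $f^*_t:=\sup_{s\leq t}\norm{f_s}$, with $f^*_{0-}:=0$. The letter
$N$ denotes constants.

The filtered space $(\Omega,\cF,(\cF_t),\P)$ satisfies the usual
conditions, and $Z$ is a semimartingale in a separable Hilbert space
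$K$. Processes are constant after $T$, and stopping times may be
infinite. By a \emph{noise} we mean an $H$-valued semimartingale $S$
with $S_0=0$. We write $\phi\cdot S:=\int\ip{\phi}{dS}$ and
$[S]:=\norm{S}^2-2S_-\cdot S$.

\subsection{Assumptions}
The following three assumptions are always in force.

\medskip\noindent\textbf{Assumption (A).}
The map $A:\Omega\times[0,T]\times V\to V'$ is progressively
measurable in $(\omega,t)$, monotone and hemicontinuous in the last
variable, and, for some $c>0$,
\[
  \ip{Au}{u}\geq c\norm{u}_V^p-N,\qquad
  \norm{Au}_{V'}\leq N\bigl(1+\norm{u}_V^{p-1}\bigr).
\]

\noindent\textbf{Assumption (J).}
The function $j:\Omega\times[0,T]\times D\times\R\to[0,\infty]$ is
measurable in $(\omega,t,x)$, progressively in $(\omega,t)$. In the
last variable it is convex, lower semicontinuous, and vanishes at $0$.
Its subdifferential and its conjugate in that variable are $\beta$ and
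$j^*$. We put $J(u):=\int_Dj(u)$, leaving the dependence on
$(\omega,t)$ implicit. Consider the condition
\begin{equation}
  \label{eq:fin}
  j(\omega,\cdot,\cdot,r)\in L^1(D_T)\qquad\forall\omega\in\Omega,\ r\in\R.
\end{equation}
We assume \emph{at least one} of the following.
\begin{itemize}
\item[(J1)] $j$ does not depend on $(\omega,t)$, and
  $\{w\in V:J(w)<\infty\}$ spans a dense subspace of $H$.
\item[(J2)] \eqref{eq:fin} holds, $\theta_1(V)\subset V$, and
  $\norm{\theta_1(u)}_V\leq N\norm{u}_V$.
\item[(J3)] \eqref{eq:fin} holds, $j$ does not depend on $x$, and
  there are operators $T_n\in\cL(L^1(D),L^\infty(D))$ such that
  $0\leq f\leq1$ implies $0\leq T_nf\leq1$, which induce bounded
  operators on $V$ and $V'$ and converge strongly to the identity in
  $L^1(D)$, $V$, $H$ and $V'$.
\end{itemize}

\noindent\textbf{Assumption (B).}
To each adapted c\`adl\`ag $H$-valued process $u$ corresponds a
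strongly predictable $\cL(K,H)$-valued process $B(u)$. There are a
control process $C$ for $Z$ (see \S\ref{ssec:int}) and a positive,
increasing, right-continuous adapted process $L$ such that, for all
$u$, $u'$ and $t$,
\[
  \int_0^t\norm{B(u)-B(u')}^2\,dC\leq\int_0^t(u-u')^{*2}_{s-}\,dL_s,
  \qquad
  \int_0^t\norm{B(u)}^2\,dC\leq\int_0^t(1+u^{*2}_{s-})\,dL_s.
\]

Two further conditions are assumed only where stated.
\begin{itemize}
\item[(F)] \eqref{eq:fin} holds, and $W$ is dense in $V$ and separates
  the points of $L^1(D)$.
\item[(S)] For some $\eps>0$ one has
  $j(-\eps r)\leq N\bigl(1+r^2+j(r)\bigr)$ for all $r\in\R$.
\end{itemize}

\subsection{On the assumptions}
The requirement on $W$ in (F) says that $V'$ and $L^1(D)$ both embed
in the dual of $W$, so that an equation with terms in both spaces can
be tested against $W$.

Under (J2), scaling gives $\norm{\theta_k(u)}_V\leq N\norm{u}_V$,
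hence $\theta_k(u)\wto u$ in $V$. Under (J3), the adjoint $T_n^*$ in
$H$ is bounded on $V$ and on $L^\infty(D)$. In both cases $W$ is dense
in $V$, and every $f\in L^\infty(D)$ is a bounded limit in measure of
elements of $W$: take $u_n\in V$ with $u_n\to f$ in $H$, and use
$\theta_k(u_n)$ with $k\geq\norm{f}_\infty$, or $T_mu_n\to T_mf\to f$
with $T_mu_n$ replaced as follows. If $g\in L^1(D)$ annihilates $W$,
then $\int wT_mg=\int gT_m^*w=0$ for $w\in W$, so $T_mg=0$ and $g=0$.
Only the resulting separation property is needed: \emph{each of
\textup{(J2)} and \textup{(J3)} implies \textup{(F)}}.

Under (J3), if $\varphi:\R\to[0,\infty]$ is convex and lower
semicontinuous, $\varphi(0)=0$, and $u,\varphi(u)\in L^1(D)$, then
\begin{equation}
  \label{eq:Jen}
  \varphi(T_nu)\leq T_n\varphi(u),
\end{equation}
because $\varphi$ is a countable supremum of functions $ar-b$ with
$b\geq0$.

We put $V_J:=W$ if (F) holds, and $V_J:=\{w\in V:J(w)<\infty\}$
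otherwise. Let $H_J$ be the closure of $V_J$ in $H$, and $\Pi$ the
metric projection onto this convex set. Under (F) one has $H_J=H$ and
$\Pi=I$. We fix a sequence $(w_i)\subset V_J$ that is total in $H$,
and denote by $P_m$ the orthogonal projection onto the span of
$w_1,\dots,w_m$. Note that $\int_0^TJ(w_i)<\infty$.

The hypotheses of \cite{MS} imply (A) with $p=2$, (J3), (B) and (S).
Condition (J2) holds for $W^{1,p}_0(D)$, $W^{1,p}(D)$ and $W^{s,p}(D)$
with $0<s<1$, $p\geq2$, and for domains of Dirichlet forms. If $D$ is
a bounded open set and $C_c^\infty(D)\subset V$, then (J1) holds for
every fixed graph with $0\in\beta(0)$ whose domain is not $\{0\}$.

\section{Main results}
\label{sec:res}
In both definitions $X$ is an adapted c\`adl\`ag $H$-valued process
with $X(0)=X_0$ and paths in $\cV$, and $S:=B(X)\cdot Z$.

\begin{defi}
  Assume \textup{(F)}. A \emph{strong solution} is a pair $(X,\xi)$,
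  where $\xi$ is a progressive $L^1(D)$-valued process such that,
  almost surely, $\xi\in L^1(D_T)$, $\xi\in\beta(X)$ a.e., and
  \[
    X+\int_0^\cdot AX+\int_0^\cdot\xi=X_0+S
  \]
  when tested against $W$. It has \emph{finite energy} if
  $\xi X\in L^1(D_T)$ almost surely.
\end{defi}

Under the hypotheses of \cite{MS}, the strong solutions of finite
energy form exactly the uniqueness class of that paper. The next
definition comes from applying It\^o's formula formally to
$\norm{X-w}^2$.

\begin{defi}
  The process $X$ is a \emph{variational solution} if, almost surely,
  $\int_0^TJ(X)<\infty$, $X_t=\Pi(X_{t-}+\Delta S_t)$ for all $t>0$,
  and, for all $w\in V$ and $s<t$,
  \begin{equation}
    \label{eq:EVI}
    \begin{split}
      &\frac12\norm{X_t-w}^2+\int_s^t\bigl(\ip{AX}{X-w}+J(X)\bigr)\\
      &\qquad\leq\frac12\norm{X_s-w}^2+\int_s^tJ(w)
      +\int_{]s,t]}\ip{X_--w}{dS}+\frac12\bigl([S]_t-[S]_s\bigr).
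    \end{split}
  \end{equation}
\end{defi}

\begin{thm}
  \label{thm:1}
  For every $\cF_0$-measurable $X_0$ with values in $H_J$, equation
  \eqref{eq:0} has a unique variational solution $X$. If
  $X_0^n\to X_0$ in probability, the corresponding solutions satisfy
  \[
    (X^n-X)^*_T+\int_0^T\ip{AX^n-AX}{X^n-X}\longrightarrow0
    \qquad\text{in probability.}
  \]
  If \textup{(F)} holds, there is a unique $\xi$ such that $(X,\xi)$
  is a strong solution, and this solution has finite energy.
\end{thm}

For linear coercive $A$ this includes convergence in $L^2(0,T;V)$.
Strong solvability for all data does require $\beta$ to be everywhere
defined: by right-continuity, no strong solution starts from a
constant lying outside the closure of the domain of a fixed graph.

\begin{thm}
  \label{thm:2}
  Let $(X,\xi)$ be a strong solution.
  \begin{itemize}
  \item[(i)] Under \textup{(J2)}, $X$ is the variational solution.
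    Hence there is exactly one strong solution. It has finite energy
    and satisfies
    \begin{equation}
      \label{eq:en}
      \frac12\norm{X_t}^2+\int_0^t\ip{AX}{X}+\int_{D_t}\xi X
      =\frac12\norm{X_0}^2+(X_-\cdot S)_t+\frac12[S]_t.
    \end{equation}
  \item[(ii)] Under \textup{(J3)}, $X$ is the variational solution if
    and only if $(X,\xi)$ has finite energy and satisfies
    \eqref{eq:en}.
  \item[(iii)] Under \textup{(J3)} and \textup{(S)}, there is exactly
    one strong solution of finite energy.
  \end{itemize}
\end{thm}

Theorems~\ref{thm:1} and~\ref{thm:2}(iii) contain
\cite[Theorem~3.2]{MS}. Condition (S) cannot be weakened.

\begin{thm}
  \label{thm:3}
  Let $D$ be a bounded domain of a Euclidean space, and let
  $j:\R\to\R_+$ be any convex function with $j(0)=0$ that violates
  \textup{(S)}. There are a Hilbert space $V$, a symmetric operator
  $A$ and operators $T_n$ satisfying Assumption \textup{(A)} of
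  \cite{MS}, and $X_0\in V$, such that \eqref{eq:0} with $B=0$ has two
  distinct strong solutions of finite energy.
\end{thm}

\section{Preliminaries and auxiliary results}
\label{sec:prel}
\subsection{Stochastic integrals}
\label{ssec:int}
We refer to \cite[\S\S23--26]{Met}. For a positive, increasing,
right-continuous adapted process $C$, put
$\lambda_t(G):=C_t\int_0^t\norm{G}^2dC$. One calls $C$ a control
process for $Z$ if the first inequality in
\begin{equation}
  \label{eq:MP}
  \E(G\cdot Z)^{*2}_{\tau-}\leq\E\lambda_{\tau-}(G),\qquad
  \E(G\cdot Z)^*_{\tau-}\leq3\E\lambda_{\tau-}(G)^{1/2}
\end{equation}
holds for all stopping times $\tau$ and all elementary processes $G$
whose values are operators from $K$ to a separable Hilbert space. It
then holds for all strongly predictable $G$ with $\lambda(G)$ finite,
and $G\cdot Z$ is a semimartingale. For the second inequality
(cf.~\cite[\S4.1]{MS}), stop when $\lambda$ exceeds $r^2$ to get
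\[
  \P\bigl((G\cdot Z)^*_{\tau-}>r\bigr)\leq
  \P(\lambda_{\tau-}>r^2)+r^{-2}\E(\lambda_{\tau-}\wedge r^2),
\]
and integrate over $r>0$.

\begin{lemma}
  \label{lm:stab}
  Let $S=G\cdot Z$ be a noise, $Y$ an adapted c\`adl\`ag process, $R$
  a continuous increasing adapted process with $R_0=0$, and $a\geq0$
  an $\cF_0$-measurable variable. If
  $\norm{Y}^2+R\leq a+2Y_-\cdot S+[S]$, then, with an absolute
  constant $N_0$,
  \[
    \E\bigl(Y^{*2}_{\tau-}+R_\tau\bigr)\leq
    N_0\E\bigl(a1_{\{\tau>0\}}+\lambda_{\tau-}(G)\bigr)
    \qquad\text{for every stopping time }\tau.
  \]
\end{lemma}
\begin{proof}
  By stopping and monotone convergence we may assume $Y^*_{\tau-}$
  bounded. The right-hand side of the hypothesis equals
  $a+\norm{S}^2+2(Y-S)_-\cdot S$. By \eqref{eq:MP},
  $\E S^{*2}_{\tau-}\leq\E\lambda_{\tau-}(G)$ and
  \[
    \E\bigl((Y-S)_-\cdot S\bigr)^*_{\tau-}\leq
    3\E(Y^*_{\tau-}+S^*_{\tau-})\lambda_{\tau-}(G)^{1/2}.
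  \]
  Young's inequality allows us to absorb the term containing $Y$.
\end{proof}

\begin{lemma}
  \label{lm:proj}
  Let $S$ be a noise and $S^m:=S-P_mS$.
  \begin{itemize}
  \item[(i)] $(S^m)^*_T+[S^m]_T+(\phi\cdot S^m)^*_T\to0$ in
    probability, uniformly over predictable $\phi$ with
    $\norm{\phi}\leq1$.
  \item[(ii)] Let $\phi_n$ be predictable and dominated in norm by a
    finite, increasing, left-continuous adapted process. If
    $\phi_n\wto\phi$ in $H$ at every $(\omega,t)$, then
    $(\phi_n\cdot S-\phi\cdot S)^*_T\to0$ in probability.
  \end{itemize}
\end{lemma}
\begin{proof}
  Write $S=M+F$, with $F$ of finite variation and $M$ a locally square
  integrable martingale. By stopping we take $M$ square integrable.
  Then $\E(M^m)^{*2}_T$, $\E[M^m]_T$ and $\E(\phi\cdot M^m)^{*2}_T$
  are at most $4\E\norm{M^m_T}^2\to0$. If $dF=f\,d\abs{F}$, the
  variation of $F^m$ is $\int\norm{f-P_mf}\,d\abs{F}\to0$. This gives
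  (i). In (ii) we may assume $(\phi_n)$ bounded, by stopping. Write
  $\phi_n\cdot S=(P_m\phi_n)\cdot S+\phi_n\cdot S^m$, and use
  dominated convergence for the first term and (i) for the second.
\end{proof}

\subsection{Partitions}
\label{ssec:part}
Let $f$ be a measurable process with paths in $L^r(0,T;E)$, where $E$
is a separable Banach space and $r<\infty$, and extend it by zero. For
$u\in(0,1)$, let $\kappa_n^-(t)$ and $\kappa_n^+(t)$ be the endpoints
of the cell of the grid $(u+\mathbb Z)/n$ that contains $t$. For each
$\omega$,
\[
  \int_0^1\norm{f\circ\kappa_n^\pm-f}_{L^r(\R;E)}^r\,du
  =\int_0^1\norm{f(\cdot\pm u/n)-f}_{L^r(\R;E)}^r\,du\longrightarrow0.
\]
Hence, along a subsequence and for almost every $u$, we have
$f\circ\kappa_n^\pm\to f$ in $L^r$ almost surely. If $f$ takes values
in $E$ only almost everywhere, then for almost every $u$ it almost
surely does so at all grid points. We call such deterministic grids
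\emph{good} for $f$. They can be chosen good for finitely many
processes at once.

For a partition $t_0<\dots<t_k$ we write
$\delta_if:=f_{t_{i+1}}-f_{t_i}$. Suppose that the mesh tends to zero,
$t_0\downarrow s$, and either $t_k=t$ or $t_k\downarrow t$. For a
semimartingale $S$ and an adapted c\`adl\`ag $\phi$, dominated
convergence gives, in probability,
\begin{equation}
  \label{eq:Riem}
  \sum_i\ip{\phi_{t_i}}{\delta_iS}\to\int_{]s,t]}\ip{\phi_-}{dS},\qquad
  \sum_i\norm{\delta_iS}^2\to[S]_t-[S]_s.
\end{equation}

\subsection{Convexity and monotonicity}
Here $\omega$ is fixed. We shall often meet functions
$\eta:[0,T]\to V'$ and $\Lambda:[0,T]\to\R$, vanishing at $0$, such
that
\begin{equation}
  \label{eq:L}
  \ip{\eta_t-\eta_s}{w}\leq\int_s^tJ(w)+\Lambda_t-\Lambda_s
  \qquad\forall w\in V,\ s<t.
\end{equation}
Taking $w=0$ shows that $\Lambda$ is increasing. The function
$\Lambda+\int_0^\cdot J(w_i)-\ip{\eta}{w_i}$ is increasing as well,
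and therefore
\begin{equation}
  \label{eq:var}
  \operatorname{Var}_{[0,T]}\ip{\eta}{w_i}\leq
  2\Lambda_T+2\int_0^TJ(w_i)+\abs{\ip{\eta_T}{w_i}}.
\end{equation}

\begin{lemma}
  \label{lm:rep}
  Assume \textup{(F)} and \eqref{eq:L}. There is a unique
  $g\in L^1(D_T)$ such that $\eta=\int_0^\cdot g$ on $W$. Moreover,
  $\int_{D_t}j^*(g)\leq\Lambda_t$ for all $t$.
\end{lemma}
\begin{proof}
  Uniqueness holds because $W$ separates $L^1(D)$. Fix $t$. On step
  functions $w=\sum1_{]t_i,t_{i+1}]}u_i$ with $u_i\in W$, the linear
  form $\ell(w):=\sum\ip{\delta_i\eta}{u_i}$ satisfies
  $\ell(w)\leq\int_{D_t}j(w)+\Lambda_t$. The right-hand side is finite
  and convex on $L^\infty(D_t)$, so by the Hahn--Banach theorem $\ell$
  extends to that space with the same bound. If $\abs{w}\leq1_E$ and
  $R>0$, then
  \[
    R\abs{\ell(w)}\leq\int_E\bigl(j(R)+j(-R)\bigr)+\Lambda_t.
  \]
  Thus $\ell$ is bounded and $\ell(1_E)\to0$ as $\abs{E}\to0$. By the
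  Radon--Nikodym theorem $\ell$ is given by some $g\in L^1(D_t)$,
  which does not depend on $t$ by uniqueness. Finally,
  $j^*(g)=\sup_{r\in\Q}(gr-j(r))$ is an increasing limit of
  nonnegative functions $gw-j(w)$ with $w$ simple.
\end{proof}

If $\eta$ is an adapted process, then $\int_0^\cdot g$ is adapted in
$L^1(D)$, since a separating family of functionals generates the Borel
$\sigma$-algebra of a separable Banach space. Its left derivative is
then a progressive version of $g$.

\begin{lemma}
  \label{lm:graph}
  Assume \textup{(F)}. Let $j_n$ be convex integrands with
  $0\leq j_n\uparrow j$ (possibly $j_n=j$). Let $X_n\to X$ in measure
  on $D_T$, $\xi_n\in\partial j_n(X_n)$, and
  $\sup_n\int_{D_T}\xi_nX_n<\infty$. Then a subsequence of $(\xi_n)$
  converges weakly in $L^1(D_T)$ to some $\xi\in\beta(X)$.
\end{lemma}
\begin{proof}
  For $n\geq m$ and $r\in\R$ we have
  $\xi_n(r-X_n)\leq j(r)-j_m(X_n)$. In particular
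  $R\abs{\xi_n}\leq\xi_nX_n+j(R)+j(-R)$ for all $R>0$, and the
  Dunford--Pettis theorem gives a weak limit $\xi$. By Egorov's
  theorem, after a further extraction, $D_T$ is exhausted by sets on
  which $X$ is bounded and $X_n\to X$ uniformly. Integrate the first
  inequality over any subset of such a set, and let $n\to\infty$, then
  $m\to\infty$. This gives $\xi(r-X)\leq j(r)-j(X)$ a.e., for all
  rational and hence all real $r$.
\end{proof}

We also use Minty's argument in the following standard form:
\begin{equation}
  \label{eq:Minty}
  X_n\wto X\text{ in }\cV,\quad\int_0^T\ip{AX_n-AX}{X_n-X}\to0
  \quad\Longrightarrow\quad AX_n\wto AX\text{ in }\cV'.
\end{equation}
As the integrand is nonnegative, it then also follows that
$\int_0^t\ip{AX_n}{X_n}\to\int_0^t\ip{AX}{X}$ for all $t$.

\section{The It\^o formula}
\label{sec:Ito}
A \emph{triple} $z=(Y,v,S)$ consists of an adapted c\`adl\`ag
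$H$-valued process $Y$ with paths in $\cV$, a progressive process $v$
with paths in $\cV'$, and a noise $S$. We associate with it
\[
  \eta^z:=Y_0+S-Y-\int_0^\cdot v,\qquad
  \Gamma^z:=\frac12\norm{Y_0}^2-\frac12\norm{Y}^2-\int_0^\cdot\ip{v}{Y}
  +Y_-\cdot S+\frac12[S].
\]
Formally $\Gamma^z=\int\ip{Y}{d\eta^z}$. The map $z\mapsto\eta^z$ is
linear and $z\mapsto\Gamma^z$ is quadratic. Expanding the squares
shows that \eqref{eq:EVI} is precisely \eqref{eq:L} with
\begin{equation}
  \label{eq:equiv}
  z=(X,AX,S),\qquad\eta=\eta^z,\qquad\Lambda=\Gamma^z-\int_0^\cdot J(X).
\end{equation}

\begin{lemma}
  \label{lm:shift}
  Let $Y$ be adapted and c\`adl\`ag, $S$ a noise, and $\sigma:=P_mS$.
  If $\zeta:=P_m(Y_0+S-Y)$ has finite variation, then
  \begin{equation}
    \label{eq:ibp}
    Y_-\cdot\sigma+\frac12[\sigma]=\ip{Y}{\sigma}-\frac12\norm{\sigma}^2
    +\int_{]0,\cdot]}\ip{\sigma}{d\zeta}.
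  \end{equation}
  If moreover $z=(Y,v,S)$ is a triple and $z':=(Y-\sigma,v,S-\sigma)$,
  then $\eta^{z'}=\eta^z$ and
  $\Gamma^z=\Gamma^{z'}+\int_{]0,\cdot]}\ip{\sigma}{d\eta^z}$.
\end{lemma}
\begin{proof}
  Insert $P_mY=P_mY_0+\sigma-\zeta$ into $Y_-\cdot\sigma$, and use
  $2\sigma_-\cdot\sigma=\norm{\sigma}^2-[\sigma]$ and
  $\zeta_-\cdot\sigma=\ip{\zeta}{\sigma}-\int\ip{\sigma}{d\zeta}$.
  This gives \eqref{eq:ibp}. The last identity follows, because
  $\sigma_-\cdot(S-\sigma)=0$ and $[S]=[\sigma]+[S-\sigma]$ by
  orthogonality.
\end{proof}

In the next two statements, $z=(Y,v,S)$ is a triple such that
$\eta^z=\int_0^\cdot g$ on $W$, with $g\in L^1(D_T)$ almost surely,
and (F) holds. In particular $\Delta Y=\Delta S$.

\begin{lemma}
  \label{lm:crude}
  Let $\Phi:H\to\R$ be convex, with $M$-Lipschitz gradient $\theta$.
  Suppose that $\norm{\theta(u)}_V\leq N\norm{u}_V$ for $u\in V$, and
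  that $\theta$ maps bounded subsets of $H$ to bounded subsets of
  $L^\infty(D)$. Then
  \[
    0\leq\Phi(Y_t)-\Phi(Y_0)+\int_0^t\ip{v}{\theta(Y)}+\int_{D_t}g\theta(Y)
    -(\theta(Y_-)\cdot S)_t\leq\frac M2[S]_t.
  \]
\end{lemma}
\begin{proof}
  Take grids that are good for $Y$ in $\cV$, and put
  $\zeta:=\int_0^\cdot(v+g)$, so that
  $\delta_iY=\delta_iS-\delta_i\zeta$. Convexity gives
  \begin{align*}
    \delta_i\Phi(Y)&\geq\ip{\theta(Y_{t_i})}{\delta_iS}
      -\ip{\theta(Y_{t_i})}{\delta_i\zeta},\\
    \delta_i\Phi(Y)&\leq\ip{\theta(Y_{t_i})}{\delta_iS}
      +\frac M2\norm{\delta_iS}^2-\ip{\theta(Y_{t_{i+1}})}{\delta_i\zeta},
  \end{align*}
  the second line by inserting $\Phi(Y_{t_i}+\delta_iS)$. The
  functions $\theta(Y\circ\kappa_n^\pm)$ are bounded in $\cV$ and in
  $L^\infty(D_T)$, and converge to $\theta(Y)$ in $L^p(0,T;H)$. They
  therefore converge weakly in $\cV$ and weakly* in $L^\infty(D_T)$.

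  Sum the first line over the partition formed by $t$ and the grid
  points in $(0,t)$. By \eqref{eq:Riem}, the limit is the lower bound.
  For $t<T$, sum the second line over the positive grid points up to
  the first one after $t$, to get the upper bound. It extends to
  $t=T$, because the middle term jumps by at most
  $\frac M2\norm{\Delta S_T}^2$. Right-continuity makes the null set
  independent of $t$.
\end{proof}

\begin{prop}
  \label{prop:Ito}
  \begin{itemize}
  \item[(i)] Assume \textup{(J2)}. If $(gY)^+$ or $(gY)^-$ belongs to
    $L^1(D_T)$, then so does $gY$, and $\Gamma^z_t=\int_{D_t}gY$.
  \item[(ii)] Assume \textup{(J3)}. If $j(Y)+j^*(g)\in L^1(D_T)$, then
    $gY\in L^1(D_T)$ and $\Gamma^z_t\leq\int_{D_t}gY$. Equality holds
    if also $j(-\eps Y)\in L^1(D_T)$ for some $\eps>0$.
  \end{itemize}
\end{prop}
\begin{proof}
  Fix $m$, and let $\sigma$ and $z'=(Y',v,S')$ be as in
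  Lemma~\ref{lm:shift}. Then $\sigma\in L^\infty(D_T)$ and
  $\Gamma^z_t=\Gamma^{z'}_t+\int_{D_t}g\sigma$. We apply
  Lemma~\ref{lm:crude} to $z'$.

  (i) Take $\Phi(u)=\int_D\int_0^{u(x)}\theta_k$, whose gradient is
  $\theta_k$, and let $k\to\infty$. We have $\theta_k(Y')\wto Y'$ in
  $\cV$, and the stochastic integrals converge by
  Lemma~\ref{lm:proj}(ii). The positive and negative parts of
  $g\theta_k(Y')$ increase to those of $gY'$, one of which is
  integrable. The two-sided bound shows that the other one is
  integrable too, and that
  \[
    \abs[\Big]{\Gamma^z_t-\int_{D_t}gY}
    =\abs[\Big]{\Gamma^{z'}_t-\int_{D_t}gY'}\leq\frac12[S-P_mS]_T.
  \]
  Now let $m\to\infty$ and use Lemma~\ref{lm:proj}(i).

  (ii) Take $\Phi(u)=\frac12\norm{T_nu}^2$, so that
  $\theta=T_n^*T_n$, and $M:=1\vee\sup_n\norm{T_n}^2_{\cL(H)}$. As
  $n\to\infty$, we have $T_nY'\to Y'$ in $\cV$ and pointwise in $H$,
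  $T_nv\to v$ in $\cV'$, and $T_n^*T_nY'_-\wto Y'_-$ in $H$. Also
  $T_ng\,T_n\sigma\to g\sigma$ in $L^1(D_T)$. By
  Lemma~\ref{lm:proj}(ii), along a subsequence and almost surely,
  \[
    \limsup_n\abs[\Big]{\Gamma^z_t-\int_{D_t}T_ng\,T_nY}\leq M[S-P_mS]_T.
  \]
  Now $T_ng\,T_nY\to gY$ in measure. By Young's inequality and
  \eqref{eq:Jen},
  \[
    T_ng\,T_nY\leq T_n\bigl(j(Y)+j^*(g)\bigr),
  \]
  and the right-hand side converges in $L^1(D_T)$. Fatou's lemma gives
  $\limsup_n\int_{D_t}T_ng\,T_nY\leq\int_{D_t}gY$. Letting
  $m\to\infty$ proves the first claim. Under the additional
  hypothesis, $-\eps T_ng\,T_nY\leq T_n(j(-\eps Y)+j^*(g))$ gives the
  opposite inequality in the same way.
\end{proof}

The next estimate is all that we need about the midpoint of two
solutions. Under (J1) it uses no structure of $V$.

\begin{prop}
  \label{prop:Fen}
  Let $z=(Y,v,S)$ be a triple with $\int_0^TJ(Y)<\infty$. Suppose that
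  $\eta^z$ satisfies \eqref{eq:L} with a c\`adl\`ag process $\Lambda$.
  \begin{itemize}
  \item[(i)] Under \textup{(J1)}, the process
    $\int_0^\cdot J(Y)+\Lambda+\frac12\sum_{r\leq\cdot}\norm{\Delta S_r}^2-\Gamma^z$
    is increasing.
  \item[(ii)] Under \textup{(J2)} or \textup{(J3)}, with $g$ as in
    Lemma~\ref{lm:rep}, one has $gY\in L^1(D_T)$ and
    \[
      \Gamma^z_t\leq\int_{D_t}gY\leq\int_0^tJ(Y)+\Lambda_t.
    \]
  \item[(iii)] Let $S=0$ and let $\omega$ be fixed. Instead of $Y$ and
    $\Lambda$ being c\`adl\`ag, assume only that $Y$ is bounded in $H$
    and continuous at $0$. Then \textup{(ii)} remains true, and under
    \textup{(J1)} one has $\Gamma^z_t\leq\int_0^tJ(Y)+\Lambda_t$ for
    all $t$.
  \end{itemize}
\end{prop}
\begin{proof}
  (i) Fix $s<t$ and take grids that are good for $Y$ and $J(Y)$. On
  the partition formed by $t$ and the grid points in $(s,t)$, apply
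  \eqref{eq:L} with $w=Y_{t_i}$:
  \begin{align*}
    \frac12\delta_i\norm{Y}^2
    &=\ip{Y_{t_i}}{\delta_iY}+\frac12\norm{\delta_iY}^2\\
    &\geq\ip{Y_{t_i}}{\delta_iS}
    -\int_{t_i}^{t_{i+1}}\bigl(\ip{v}{Y_{t_i}}+J(Y_{t_i})\bigr)
    -\delta_i\Lambda+\frac12\norm{P_m\delta_iY}^2.
  \end{align*}
  By \eqref{eq:var}, $P_mY$ is a semimartingale that differs from
  $P_mS$ by a process of finite variation. Their quadratic variations
  thus have the same continuous part, and the limit of
  $\sum\norm{P_m\delta_iY}^2$ is at least
  $[P_mS]_t-[P_mS]_s-\sum_{s<r\leq t}\norm{\Delta S_r}^2$. Sum over
  $i$, refine the grid using \eqref{eq:Riem}, and let $m\to\infty$.
  This proves the claim for fixed $s,t$, hence for all $s,t$ by
  right-continuity.

  (ii) Since $gY\leq j(Y)+j^*(g)$, this follows from
  Lemma~\ref{lm:rep} and Proposition~\ref{prop:Ito}.

  (iii) For $S=0$, the proof of (i) with $s=0$ and the proof of the
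  lower bound in Lemma~\ref{lm:crude} use only the boundedness of $Y$
  and $Y_{t_0}\to Y_0$, because the last point of the partition is $t$
  itself. That lower bound alone gives $\Gamma^z_t\leq\int_{D_t}gY$ in
  both parts of Proposition~\ref{prop:Ito}, when $(gY)^+$ is
  integrable in (i). Integrability of $gY$ follows by taking $t=T$.
\end{proof}

\section{Well-posedness with additive noise}
\label{sec:add}
In this section the noise $S$ is given, and a \emph{solution} is a
variational solution with $S$ in place of $B(X)\cdot Z$. Under (F),
Lemma~\ref{lm:rep} and \eqref{eq:equiv} associate with a solution $X$
a progressive process $\xi$ such that $\eta^z=\int_0^\cdot\xi$. We
call $X$ \emph{strong} if $\xi\in\beta(X)$ a.e. In that case
\begin{equation}
  \label{eq:fe}
  \int_{D_T}\xi X=\int_0^TJ(X)+\int_{D_T}j^*(\xi)\leq\Gamma^z_T.
\end{equation}

\begin{prop}
  \label{prop:comp}
  Let $X_1$, $X_2$ be solutions with noises $S_1$, $S_2$, and put
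  $Y:=X_1-X_2$, $S:=S_1-S_2$. Then
  \begin{equation}
    \label{eq:comp}
    \norm{Y}^2+2\int_0^\cdot\ip{AX_1-AX_2}{Y}\leq\norm{Y_0}^2+2Y_-\cdot S+[S].
  \end{equation}
\end{prop}
\begin{proof}
  Let $z_i$, $\Lambda_i$ be as in \eqref{eq:equiv}. We must show that
  $\Gamma:=\Gamma^{z_1-z_2}\geq0$. The midpoint $\bar z:=(z_1+z_2)/2$,
  with components $\bar X$ and $\bar S$, satisfies \eqref{eq:L} with
  $\bar\Lambda:=(\Lambda_1+\Lambda_2)/2$. By the parallelogram law,
  \begin{align*}
    \Gamma&=2\Gamma^{z_1}+2\Gamma^{z_2}-4\Gamma^{\bar z}\\
    &=2\int_0^\cdot\bigl(J(X_1)+J(X_2)-2J(\bar X)\bigr)
    +4\Bigl(\int_0^\cdot J(\bar X)+\bar\Lambda-\Gamma^{\bar z}\Bigr).
  \end{align*}
  The first term is increasing by convexity. Under (J2) or (J3), the
  second is nonnegative by Proposition~\ref{prop:Fen}(ii). Under (J1),
  Proposition~\ref{prop:Fen}(i) shows that
  $\Gamma+2\sum\norm{\Delta\bar S}^2$ is increasing, so it dominates
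  the sum of its jumps. Hence $\Gamma_t\geq\sum_{r\leq t}\Delta\Gamma_r$.
  Finally,
  $2\Delta\Gamma=\norm{Y_-+\Delta S}^2-\norm{Y}^2\geq0$, because $\Pi$
  is a contraction.
\end{proof}

We now construct the noiseless flow. We use the classical fact that,
for an operator $\tilde A$ satisfying (A) and $u\in H$, the problem
$X'+\tilde AX=0$, $X_s=u$, has for every $\omega$ a unique solution in
$C([s,T];H)\cap L^p(s,T;V)$. This solution is adapted and satisfies
$\frac{d}{dt}\norm{X}^2=-2\ip{\tilde AX}{X}$ (see \cite{KR} or
\cite[Theorems~4.2.4--4.2.5]{LR}, with zero diffusion coefficient).

\begin{prop}
  \label{prop:det}
  For all $\omega$, $s\in[0,T]$ and $u\in H_J$ there is a unique
  solution $t\mapsto U(t,s)u$ on $[s,T]$ with $S=0$ and initial value
  $u$. It is continuous, and strong under \textup{(F)}. For each $t$,
  the map $(\omega,s,u)\mapsto U(t,s)u$ is measurable with respect to
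  $\cF_t$ and the Borel sets of $[0,t]\times H_J$.
\end{prop}
\begin{proof}
  Fix $\omega$ and, to simplify notation, take $s=0$. Uniqueness
  follows from Proposition~\ref{prop:comp} on a one-point probability
  space.

  \textsc{Step 1.} Let $h(r):=\int_0^r\theta_1$ and
  $j_n(r):=\inf_{a\in\Q}\bigl(j(a)+nh(r-a)\bigr)$. The infimum equals
  the one over $\R$. Thus $j_n$ is measurable, convex in $r$, and
  $0\leq j_n\uparrow j$, while $\beta_n:=j_n'$ is Lipschitz and
  bounded by $n$. The operator $A+\beta_n$ satisfies (A). Let $X_n$ be
  the corresponding solution starting from $u$, and put
  \[
    \xi_n:=\beta_n(X_n),\qquad\eta_n:=\int_0^\cdot\xi_n,\qquad
    \Lambda_n(t):=\int_{D_t}\bigl(\xi_nX_n-j_n(X_n)\bigr).
  \]
  The pair $(\eta_n,\Lambda_n)$ satisfies \eqref{eq:L}, and
  \begin{equation}
    \label{eq:enn}
    \frac12\norm{X_n(t)}^2+\int_0^t\ip{AX_n}{X_n}+\int_{D_t}j_n(X_n)
    +\Lambda_n(t)=\frac12\norm{u}^2.
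  \end{equation}
  Hence $(X_n)$ is bounded in $C([0,T];H)$ and in $\cV$, and
  $\Lambda_n(T)$ and $\int_{D_T}\xi_nX_n$ are bounded. Along a
  subsequence, $X_n\wto X$ in $\cV$ and $AX_n\wto v$ in $\cV'$. By
  \eqref{eq:var} and Helly's theorem, we may assume that $\Lambda_n$
  converges pointwise to some $\Lambda$, and that each
  $\ip{\eta_n}{w_i}$ converges pointwise. Then $X_n(t)\wto X_t$ in $H$
  for every $t$, for a suitable version of $X$. Write $\eta$ and
  $\Gamma$ for the quantities associated with $(X,v,0)$. Inequality
  \eqref{eq:L} passes to the limit.

  \textsc{Step 2.} Since $j_n\geq j_m$ for $n\geq m$, weak lower
  semicontinuity and monotone convergence give
  $\liminf_n\int_{D_t}j_n(X_n)\geq\int_0^tJ(X)$. Therefore
  \eqref{eq:enn} yields
  \begin{equation}
    \label{eq:gap}
    \limsup_n\Bigl(\frac12\norm{X_n(t)-X_t}^2+\int_0^t\ip{AX_n-AX}{X_n-X}\Bigr)
    \leq\Gamma_t-\int_0^tJ(X)-\Lambda_t.
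  \end{equation}
  In particular $\int_0^TJ(X)<\infty$ and $\Lambda\leq\Gamma$. Using
  the latter in \eqref{eq:L} on $[0,t]$, we get
  \[
    \frac12\norm{X_t-w}^2\leq\frac12\norm{u-w}^2
    +\int_0^t\bigl(J(w)-\ip{v}{X-w}\bigr)\qquad\forall w\in V_J.
  \]
  As $u$ lies in the closure of $V_J$, this shows that $X$ is
  continuous at $0$. By Proposition~\ref{prop:Fen}(iii), the
  right-hand side of \eqref{eq:gap} is at most zero, so it vanishes.
  Thus $X_n(t)\to X_t$ in $H$ for all $t$, $v=AX$ by \eqref{eq:Minty},
  and \eqref{eq:EVI} holds by \eqref{eq:equiv}. Under (F),
  Lemma~\ref{lm:graph} gives $\eta=\int_0^\cdot\xi$ with
  $\xi\in\beta(X)$.

  \textsc{Step 3.} We prove continuity. Under (J2) or (J3), the
  inequalities in Proposition~\ref{prop:Fen}(ii) are equalities by
  Step~2. So $\Gamma$, and with it $\norm{X}$, is continuous. The
  equation shows that $X$ is weakly continuous, hence it is
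  continuous. Under (J1), let $t>0$. For small $\rho$ choose
  $s\in(t-2\rho,t-\rho)$ with
  \[
    \rho\bigl(\norm{X_s}_V^p+J(X_s)\bigr)\leq\eps_\rho
    :=\int_{t-2\rho}^{t-\rho}\bigl(\norm{X}_V^p+J(X)\bigr).
  \]
  For $t'\in[0,T]$ with $\abs{t'-t}\leq\rho$, inequality
  \eqref{eq:EVI} with $w=X_s$ gives
  \[
    \frac12\norm{X_{t'}-X_s}^2\leq3\eps_\rho+
    \norm{1_{[t-2\rho,t+\rho]}v}_{\cV'}
    \bigl(\norm{X}_{\cV}+(3\eps_\rho)^{1/p}\bigr),
  \]
  which tends to zero with $\rho$. So $X$ is continuous at $t$. In all
  cases $X$ takes values in $H_J$, and it is therefore a solution.

  \textsc{Step 4.} By uniqueness the whole sequence $X_n(t)$
  converges, so $U(t,s)u$ is $\cF_t$-measurable. By \eqref{eq:comp} it
  is a contraction in $u$. It is also right-continuous in $s$: for
  $s<s'\leq t$ we have $U(t,s)=U(t,s')U(s',s)$, whence
  $\norm{U(t,s)u-U(t,s')u}\leq\norm{U(s',s)u-u}$. Joint measurability
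  follows.
\end{proof}

For a process $X$ and a noise $S$, put
$I(X,S):=X_-\cdot S+\frac12[S]$.

\begin{lemma}
  \label{lm:clos}
  Let $X_m$ be solutions with noises $S_m$ and initial datum $X_0$,
  and let $S$ be a noise. Suppose that, almost surely and uniformly on
  $[0,T]$,
  \[
    X_m\to X,\qquad S_m\to S,\qquad I(X_m,S_m)\to I(X,S).
  \]
  Suppose also that $R_{ml}:=\int_0^T\ip{AX_m-AX_l}{X_m-X_l}\to0$ in
  probability as $m,l\to\infty$. Then $X$ is a solution with noise
  $S$. Under \textup{(F)}, it is strong if all $X_m$ are.
\end{lemma}
\begin{proof}
  Let $\Gamma_m\geq0$ correspond to $(X_m,AX_m,S_m)$. Its definition
  and coercivity show that
  \[
    \Xi:=\sup_m\bigl(\norm{X_m}_\cV^p+\Gamma_m(T)\bigr)<\infty\quad\text{a.s.}
  \]
  Hence $X_m\wto X$ in $\cV$ almost surely. Let
  $\Q:=(1+\Xi)^{-1}\P$. By dominated convergence, $X_m\wto X$ in
  $L^p(\Q;\cV)$ and $\int R_{ml}\,d\Q\to0$.

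  We now argue as in \cite{BCP}, with pairings taken in $L^p(\Q;\cV)$.
  Along a subsequence, $AX_m\wto v$ and $\ip{AX_m}{X_m}\to\ell$.
  Letting $l\to\infty$ and then $m\to\infty$ in $\int R_{ml}\,d\Q$
  gives $\ell=\ip{v}{X}$. Therefore $\ip{AX_m-AX}{X_m-X}\to0$, and
  along a further subsequence the hypothesis of \eqref{eq:Minty} holds
  almost surely. We can then pass to the limit in \eqref{eq:EVI},
  using Fatou's lemma for $J(X_m)$. The jump condition is preserved by
  uniform convergence. The last claim follows pathwise from
  \eqref{eq:fe} and Lemma~\ref{lm:graph}.
\end{proof}

\begin{thm}
  \label{thm:add}
  For every noise $S$ and every $\cF_0$-measurable $X_0$ with values
  in $H_J$ there is a unique solution. Under \textup{(F)} it is
  strong.
\end{thm}
\begin{proof}
  Uniqueness follows from \eqref{eq:comp}. In each of the following
  steps, the solution obtained is strong under (F).

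  \textsc{Step 1.} Let $S$ be constant between stopping times
  $0=\tau_0<\tau_1<\cdots$, of which finitely many lie in $[0,T]$. Put
  \[
    X_t:=U(t,\tau_k)X_{\tau_k}\quad(\tau_k\leq t<\tau_{k+1}),\qquad
    X_{\tau_{k+1}}:=\Pi\bigl(X_{\tau_{k+1}-}+\Delta S_{\tau_{k+1}}\bigr).
  \]
  By Proposition~\ref{prop:det}, $X$ is adapted and satisfies
  \eqref{eq:EVI} between jumps. Across a jump, \eqref{eq:EVI} reads
  $\norm{X_t-w}\leq\norm{X_{t-}+\Delta S_t-w}$. This is true for
  $w\in H_J$, and $J(w)=\infty$ for all other $w\in V$.

  \textsc{Step 2.} Let $S=P_dS$ for some $d$. Freezing $S$ until it
  has moved by more than $1/m$ gives a noise $S_m=P_dS_m$ as in
  Step~1, with $(S_m-S)^*_T\leq1/m$. Let $X_m$ be the solution and
  $\zeta_m:=P_d(X_0+S_m-X_m)$. We argue pathwise, with constants that
  depend on $\omega$ but not on $m$. Put
  \[
    e_m:=1+(X_m)^{*2}_T+\norm{X_m}_\cV^p+\Gamma_m(T).
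  \]
  By \eqref{eq:var} and (A), $\operatorname{Var}\zeta_m\leq N_1e_m$.
  By \eqref{eq:ibp},
  \begin{equation}
    \label{eq:path}
    \Gamma_m+\frac12\norm{X_m-S_m}^2+\int_0^\cdot\ip{AX_m}{X_m}
    =\frac12\norm{X_0}^2+\int_{]0,\cdot]}\ip{S_m}{d\zeta_m}.
  \end{equation}
  Let $k\leq m$. Replacing $S_m$ by $S_k$ in the last integral changes
  it by at most $2N_1e_m/k$. The integral of the step function $S_k$
  is at most $N(k)(\zeta_m)^*_T$. Hence
  \[
    e_m\leq N_2(1+e_m/k)+N'(k)e_m^{1/2},
  \]
  with $N_2$ independent of $k$. Choosing $k>2N_2$ shows that $(e_m)$
  is bounded.

  Now write the analogue of \eqref{eq:path} for the difference of two
  triples, whose $\Gamma$ is nonnegative by
  Proposition~\ref{prop:comp}. For all $t$ we obtain
  \[
    \frac12\norm{(X_m-S_m-X_l+S_l)_t}^2+\int_0^t\ip{AX_m-AX_l}{X_m-X_l}
    \leq N_1\Bigl(\frac1m+\frac1l\Bigr)(e_m+e_l).
  \]
  So $R_{ml}\to0$, and $X_m$ and $\zeta_m$ converge uniformly to some
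  $X$ and $\zeta$, with $\zeta$ of finite variation. Approximating the
  integrands by $S_k$ once more, we see that
  $\int\ip{S_m}{d\zeta_m}\to\int\ip{S}{d\zeta}$ uniformly. By
  \eqref{eq:ibp}, $I(X_m,S_m)\to I(X,S)$ uniformly, and
  Lemma~\ref{lm:clos} applies.

  \textsc{Step 3.} For general $S$, let $X_m$ be the solution with
  noise $P_mS$. For $l>m$ put $Y:=X_l-X_m$,
  $\tau:=\inf\{t:\norm{Y_t}>1\}$ and $\phi:=1_{]0,\tau]}P_lY_-$. Up to
  and including time $\tau\wedge T$, the right-hand side of
  \eqref{eq:comp} is at most
  \[
    \eps_{ml}:=2\bigl(\phi\cdot(S-P_mS)\bigr)^*_T+[S-P_mS]_T.
  \]
  By Lemma~\ref{lm:proj}(i), $\eps_{ml}\to0$ in probability. On
  $\{\eps_{ml}<1\}$ we must have $\tau>T$. Thus $Y^*_T+R_{ml}\to0$ in
  probability, and a subsequence of $(X_m)$ converges uniformly to
  some $X$, almost surely. By Lemma~\ref{lm:proj},
  \[
    I(X_m,P_mS)=(P_mX_{m-})\cdot S+\frac12[P_mS]\longrightarrow I(X,S)
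  \]
  uniformly in probability. Lemma~\ref{lm:clos} applies along a
  further subsequence.
\end{proof}

\section{Well-posedness with multiplicative noise}
\label{sec:mult}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
  For an adapted c\`adl\`ag process $u$, let $\Psi(X_0,u)$ be the
  solution given by Theorem~\ref{thm:add} for the noise $B(u)\cdot Z$.
  The variational solutions of \eqref{eq:0} are the fixed points of
  $\Psi(X_0,\cdot)$.

  Let $k\in\mathbb N$ and $F\in\cF_0$. Put
  $\tau:=\inf\{t:C_t+L_t>k\}$ on $F$ and $\tau:=0$ off $F$. Let
  $\sigma_r:=\tau\wedge\inf\{t:L_t>r\}$, so that $\sigma_k=\tau$. For
  any stopping time $\rho$, assumption (B) and the change of time
  associated with $L$ give
  \[
    \lambda_{(\sigma_r\wedge\rho)-}\bigl(B(u)-B(u')\bigr)
    \leq k\int_{]0,\sigma_r\wedge\rho[}(u-u')^{*2}_{s-}\,dL_s
    \leq k\int_0^r(u-u')^{*2}_{(\sigma_a\wedge\rho)-}\,da.
  \]
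  Let $Y:=\Psi(X_0,u)-\Psi(X_0',u')$, and let $R$ be the integral term
  on the left of \eqref{eq:comp}. Lemma~\ref{lm:stab} yields
  \begin{equation}
    \label{eq:key}
    \E\bigl(Y^{*2}_{(\sigma_r\wedge\rho)-}+R_{\sigma_r\wedge\rho}\bigr)
    \leq N_0\E1_F\norm{X_0-X_0'}^2
    +N_0k\int_0^r\E(u-u')^{*2}_{(\sigma_a\wedge\rho)-}\,da.
  \end{equation}

  For existence, take $F=\{\norm{X_0}\leq k\}$ and $\rho=\infty$.
  Define $X^0:=0$ and $X^{n+1}:=\Psi(X_0,X^n)$. Inequality
  \eqref{eq:EVI} with $w=0$, (A), (B) and Lemma~\ref{lm:stab} show
  that $\E(X^1)^{*2}_{\tau-}<\infty$. Iterating \eqref{eq:key},
  \[
    \E(X^{n+1}-X^n)^{*2}_{\tau-}\leq\frac{(N_0k^2)^n}{n!}\E(X^1)^{*2}_{\tau-}.
  \]
  Almost surely $\tau=\infty$ for all large $k$. So $X^n$ converges
  uniformly, almost surely, to an adapted c\`adl\`ag process $X$, and
  $\E(X^n-X)^{*2}_{\tau-}\to0$ for each $k$. By \eqref{eq:key} again,
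  $X=\Psi(X_0,X)$.

  Next let $X$, $X'$ be variational solutions with data $X_0$, $X_0'$.
  Use \eqref{eq:key} with $u=X$, $u'=X'$,
  $F=\{\norm{X_0-X_0'}\leq1\}$ and
  $\rho=\inf\{t:\norm{X_t-X_t'}>n\}$. Gronwall's lemma and the limit
  $n\to\infty$ give
  \[
    \E\bigl((X-X')^{*2}_{\tau-}+R_\tau\bigr)
    \leq N_0e^{N_0k^2}\E\bigl(1\wedge\norm{X_0-X_0'}^2\bigr).
  \]
  Since $\P(\tau<\infty)\leq\P(C_T+L_T>k)+\P(F^c)$, uniqueness and
  continuous dependence follow. The assertions under (F) are contained
  in Theorem~\ref{thm:add}, Lemma~\ref{lm:rep} and \eqref{eq:fe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
  Let $z=(X,AX,S)$, so that \eqref{eq:en} reads
  $\Gamma^z_t=\int_{D_t}\xi X$. Suppose first that the solution has
  finite energy and satisfies \eqref{eq:en}. Then
  $\int_0^TJ(X)<\infty$, and the process $\Lambda$ of \eqref{eq:equiv}
  equals $\int_{D_t}j^*(\xi)$. So \eqref{eq:L} holds for $w\in W$ by
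  Young's inequality. It extends to $w\in V$ by approximating with
  $\theta_n(w)$ under (J2), since $j(\theta_n(w))\leq j(w)$, or with
  $T_nw$ under (J3), by \eqref{eq:Jen}. As $\Delta X=\Delta S$ and
  $\Pi=I$, the process $X$ is the variational solution.

  Under (J2) every strong solution has these two properties, by
  Proposition~\ref{prop:Ito}(i), because $\xi X\geq0$. This proves
  (i). If $X$ is the variational solution,
  Proposition~\ref{prop:Fen}(ii) gives
  $\Gamma^z_t\leq\int_{D_t}\xi X\leq\Gamma^z_t$, which completes (ii).
  For (iii), finite energy means $j(X)+j^*(\xi)\in L^1(D_T)$. Then (S)
  gives $j(-\eps X)\in L^1(D_T)$, and Proposition~\ref{prop:Ito}(ii)
  yields \eqref{eq:en}.
\end{proof}

\begin{rmk}
  Under (J1), apart from the assertions involving (F), the integral
  form of $J$ was used only to define $\beta_n$. One may use instead
  the gradient of the infimal convolution of $J$ with
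  $nh(\norm{\cdot})$. Hence existence, uniqueness and continuous
  dependence in Theorem~\ref{thm:1} hold for every convex lower
  semicontinuous $J:H\to[0,\infty]$ with $J(0)=0$ that is finite on a
  subset of $V$ total in $H$. This includes reflection in convex sets
  with empty interior.
\end{rmk}

\section{Sharpness of the symmetry condition}
\label{sec:ex}
We prove Theorem~\ref{thm:3}. Assumption (A) of \cite{MS} requires $V$
to be a separable Hilbert space, densely and compactly embedded in
$H$, and $A\in\cL(V,V')$ to be coercive. It also requires operators
$T_n$ as in (J3) that are injective on $L^1(D)$, belong to $\cL(H,V)$,
and have $T_n(H)$ independent of $n$. We shall find $u$ and
$\xi\in\beta(u)$ whose pairing in the duality of $V$ and $V'$ is
negative, although $u\xi\geq0$.

\medskip\noindent\textsc{Step 1: the functions $u$ and $\xi$.}
Let $0<\eps<1/16$. Since (S) fails, there is $r$ with
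$j(-\eps r)>1+r^2+j(r)$. Put $a:=-\eps r$ and $a':=r/2$, and choose
$b\in\beta(a)$, $b'\in\beta(a')$. Then $ab\geq j(a)$ and
$0\leq a'b'\leq j(r)$, so that
\[
  1+a^2+a'^2+a'b'\leq ab.
\]
Moreover $ab'\leq0$ and $a'b=-ab/(2\eps)$, whence
\[
  (a+a')(b+b')\leq2ab-\frac{ab}{2\eps}\leq-\frac{ab}{4\eps}.
\]
Define $m>0$ by $m(a+a')(b+b')=-2\abs{D}$. Then
$m\,ab\leq8\eps\abs{D}$. A \emph{block} is a union $F$ of two disjoint
sets of measure $m$, on which $(u,\xi)$ equals $(a,b)$ and $(a',b')$
respectively. It satisfies
\begin{equation}
  \label{eq:block}
  \frac1{\abs{F}}\int_Fu\int_F\xi=-\abs{D},\qquad
  \max\Bigl(\abs{F},\int_Fu^2,\int_Fu\xi\Bigr)\leq16\eps\abs{D}.
\end{equation}
Since $\abs{\xi}\leq u\xi+j(1)+j(-1)$, we also have
$\int_F(\abs{u}+\abs{\xi})=O(\eps)$.

Choose inductively disjoint blocks $F_k\subset D$, with parameters
satisfying $\sum\eps_k<1/16$. We take $\eps_{k+1}$ so small that each
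of the numbers $\abs{F_{k+1}}$, $\abs{\int_{F_{k+1}}u}$ and
$\abs{\int_{F_{k+1}}\xi}$ is at most $2^{-k}$ times the corresponding
nonzero number for $F_k$. Put $u=\xi=0$ outside the blocks. Then
\[
  u\in H,\qquad\xi\in L^1(D),\qquad\xi\in\beta(u),\qquad
  \gamma:=\abs{D}-\int_Du\xi>0.
\]
By \eqref{eq:block}, the sets $R_n:=\bigcup_{k\geq n}F_k$ satisfy
$\abs{R_n}^{-1}\int_{R_n}u\int_{R_n}\xi\to-\abs{D}$.

\medskip\noindent\textsc{Step 2: the space $V$.}
Let $E_n$ be the conditional expectation for the following finite
partition of $D$. One cell is $R_n$. The others are the intersections
of the dyadic cubes of side $2^{-n}$ with $D\setminus R_1$ and with
the halves of $F_1,\dots,F_{n-1}$. These partitions increase and
generate the Borel sets up to null sets. As $u$ and $\xi$ are constant
on every cell other than $R_n$,
\[
  \int_DE_nu\,E_n\xi=\int_{D\setminus R_n}u\xi
  +\frac1{\abs{R_n}}\int_{R_n}u\int_{R_n}\xi\longrightarrow-\gamma.
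\]
Pass to a subsequence, relabel it, and put $d_n:=E_n-E_{n-1}$ with
$E_0:=0$. Since $E_nu\to u$ in $H$, we can arrange that
$\norm{d_nu}+\abs{\ip{d_nu}{d_n\xi}}\leq4^{-n}$ for $n\geq2$. Let $V$
consist of those $w\in H$ for which
\[
  \norm{w}_V^2:=\sum_n4^n\bigl(\norm{d_nw}^2+\ip{d_nw}{d_n\xi}^2\bigr)<\infty.
\]
This is the Hilbert sum of the finite-dimensional spaces $d_nH$. It is
densely and compactly embedded in $H$, and contains $u$. The formula
\[
  \ell(w):=\sum_n\ip{d_nw}{d_n\xi}=\lim_n\int_D\xi\,E_nw
\]
defines an element of $V'$. It satisfies $\ell(w)=\int_D\xi w$ for
$w\in W$, and $\ell(u)=-\gamma$.

\medskip\noindent\textsc{Step 3: the operators $T_n$.}
The $E_k$ are orthogonal projections in both $H$ and $V$. They are
thus contractions of $L^1(D)$, $V$, $H$ and $V'$, and converge
strongly to the identity in each of these spaces. Choose
$0<\alpha_k\uparrow\infty$ with
\[
  \sum_k\alpha_k^{-1}\bigl(\norm{E_k}_{\cL(L^1,L^\infty)}
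  +\norm{E_k}_{\cL(H,V)}\bigr)<\infty,
\]
and put
\[
  T_n:=\sum_k\Bigl(\frac n{n+\alpha_k}-\frac n{n+\alpha_{k+1}}\Bigr)E_k.
\]
The $k$-th weight lies in $[0,n/\alpha_k]$ and tends to zero as
$n\to\infty$, while the sum of the weights increases to $1$. Hence the
$T_n$ have all the properties listed in (J3) and belong to $\cL(H,V)$.
Since $d_kT_n=\frac n{n+\alpha_k}d_k$, they are injective on $L^1(D)$,
and $T_n(H)=\{w\in H:\sum_k\alpha_k^2\norm{d_kw}^2<\infty\}$ for every
$n$.

\medskip\noindent\textsc{Step 4: the two solutions.}
Put $Qw:=w+\gamma^{-1}\ell(w)u$ and
\[
  \ip{Aw}{w'}:=\gamma^{-1}\ell(w)\ell(w')+(Qw,Qw')_V.
\]
The operator $A$ is bounded and symmetric. It is coercive because
$\norm{w}_V\leq\norm{Qw}_V+\gamma^{-1}\abs{\ell(w)}\norm{u}_V$. As
$Qu=0$, we have $Au=-\ell$, that is, $Au+\xi=0$ on $W$. So the
constant pair $(u,\xi)$ is a strong solution of finite energy with
$B=0$ and $X_0=u$.

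By Theorem~\ref{thm:1}, the variational solution $X$ with the same
data is also a strong solution of finite energy. By \eqref{eq:EVI}
with $w=0$, it satisfies
$\norm{X_t}^2+2\int_0^t\ip{AX}{X}\leq\norm{u}^2$. The constant
solution does not, since $\ip{Au}{u}=\gamma>0$. The two solutions are
therefore distinct.\qed

\begin{thebibliography}{99}
\small
\bibitem{Ben} Ph.~B\'enilan, \emph{\'Equations d'\'evolution dans un
  espace de Banach quelconque et applications}, Th\`ese, Orsay, 1972.
\bibitem{BR} A.~Bensoussan and A.~R\u{a}\c{s}canu, \emph{Stochastic
  variational inequalities in infinite-dimensional spaces}, Numer.
  Funct. Anal. Optim. \textbf{18} (1997), 19--54.
\bibitem{BB1} H.~Brezis and F.~E.~Browder, \emph{A property of Sobolev
  spaces}, Comm. Partial Differential Equations \textbf{4} (1979),
  1077--1083.
\bibitem{BB2} H.~Brezis and F.~E.~Browder, \emph{Strongly nonlinear
  parabolic initial-boundary value problems}, Proc. Nat. Acad. Sci.
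  U.S.A. \textbf{76} (1979), 38--40.
\bibitem{BCP} H.~Brezis, M.~G.~Crandall and A.~Pazy,
  \emph{Perturbations of nonlinear maximal monotone sets in Banach
  space}, Comm. Pure Appl. Math. \textbf{23} (1970), 123--144.
\bibitem{FHL} W.~Fan, W.~Hong and W.~Liu, \emph{Generalized Yosida
  approximation and multi-valued stochastic evolution inclusions},
  arXiv:2502.11640.
\bibitem{GPS} J.~G.~Garrido, P.~P\'erez-Aros and M.~Staudigl,
  \emph{Stochastic differential inclusions driven by maximal monotone
  operators with empty interiors}, arXiv:2602.23145.
\bibitem{GT} B.~Gess and J.~M.~T\"olle, \emph{Stability of solutions
  to stochastic partial differential equations}, arXiv:1506.01230.
\bibitem{GWWZ} P.~Gwiazda, J.~Wo\'znicki, A.~Wr\'oblewska-Kami\'nska
  and A.~Zimmermann, \emph{Stochastic parabolic equations in
  Musielak--Orlicz spaces with discontinuous in time $N$-function},
  arXiv:2506.13305.
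\bibitem{KR} N.~V.~Krylov and B.~L.~Rozovski\u{\i}, \emph{Stochastic
  evolution equations}, J. Soviet Math. \textbf{16} (1981),
  1233--1277.
\bibitem{LM} R.~Landes and V.~Mustonen, \emph{A strongly nonlinear
  parabolic initial boundary value problem}, Ark. Mat. \textbf{25}
  (1987), 29--40.
\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic partial
  differential equations: an introduction}, Springer, 2015.
\bibitem{MS18} C.~Marinelli and L.~Scarpa, \emph{A variational
  approach to dissipative SPDEs with singular drift}, Ann. Probab.
  \textbf{46} (2018), 1455--1497.
\bibitem{MS} C.~Marinelli and L.~Scarpa, \emph{Well-posedness of
  monotone semilinear SPDEs with semimartingale noise},
  arXiv:1805.07562.
\bibitem{MRS} L.~Maticiuc, A.~R\u{a}\c{s}canu and L.~S{\l}omi\'nski,
  \emph{Multivalued monotone stochastic differential equations with
  jumps}, arXiv:1401.3681.
\bibitem{MRST} L.~Maticiuc, A.~R\u{a}\c{s}canu, L.~S{\l}omi\'nski and
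  M.~Topolewski, \emph{C\`adl\`ag Skorokhod problem driven by a
  maximal monotone operator}, arXiv:1306.1686.
\bibitem{Met} M.~M\'etivier, \emph{Semimartingales}, de Gruyter,
  Berlin, 1982.
\bibitem{Ras} A.~R\u{a}\c{s}canu, \emph{Deterministic and stochastic
  differential equations in Hilbert spaces involving multivalued
  maximal monotone operators}, Panamer. Math. J. \textbf{6} (1996),
  no.~3, 83--119.
\end{thebibliography}

\end{document}
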